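\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{dfn*}{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}

\begin{document}

\title{Gaussian Correlation on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
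We extend Royen's Gaussian Correlation Inequality, in its monotone form, to elliptical distributions which are not Gaussian mixtures. In particular, consider two origin-symmetric convex constraints on the unit sphere of $\R^N$, involving $n_1$ and $n_2$ directions. We show that they are least likely to hold together when placed orthogonally, provided that $N \geq n_1+n_2+2(\min(n_1,n_2)-1)$. We also extend Pitt's planar gradient inequality to all dimensions with a compactly supported weight, and characterize the elliptical distributions which obey Royen's two-sided Slepian inequality. For $n$ linear functionals on the sphere, the latter inequality holds if and only if $N \geq 3n-4$. Whether the correlation inequality holds down to $N=n_1+n_2$ remains open.
\end{abstract}

\section{Introduction}

This note asks how much of the Gaussian Correlation Inequality survives when the Gaussian measure is replaced by another rotation-invariant measure. Let $Z$ be a rotation-invariant random vector in $\R^n$. Given a positive semi-definite $n\times n$ matrix $\Sigma$, the vector $X_\Sigma := \Sigma^{1/2} Z$ is called elliptical; its law is that of $TZ$ for any $T$ with $TT^*=\Sigma$. Fix a decomposition $n=n_1+n_2$, and write
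\begin{equation} \label{eq:Sigma}
\Sigma = \begin{pmatrix} \Sigma_1 & \Sigma_o \\ \Sigma_o^* & \Sigma_2 \end{pmatrix} ~,~ \Sigma^{(s)} := \begin{pmatrix} \Sigma_1 & s\Sigma_o \\ s\Sigma_o^* & \Sigma_2 \end{pmatrix} ~,~ s\in[0,1].
\end{equation}
All convex sets below are closed, and ``symmetric'' means origin-symmetric. The question is whether, for all symmetric convex $K_i\subset\R^{n_i}$,
\begin{equation} \label{eq:mono}
[0,1]\ni s\mapsto \P\brac{X_{\Sigma^{(s)}}\in K_1\times K_2} \quad \text{is non-decreasing.}
\end{equation}

Two cases are well known. In 1972, Das Gupta, Eaton, Olkin, Perlman, Savage and Sobel \cite{DEOPSS} proved (\ref{eq:mono}) for \emph{arbitrary} $Z$ when $\min(n_1,n_2)=1$, extending the inequality of Khatri \cite{Khatri} and \v{S}id\'ak \cite{Sidak}. In 2014, Royen \cite{Royen} (see also \cite{LM}) proved it for \emph{arbitrary} $n_1,n_2$ when $Z$ is Gaussian. In that case, comparing $s=0$ with $s=1$ gives the Gaussian Correlation Inequality.

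Royen's theorem passes to scale mixtures of Gaussians, but not to any non-trivial compactly supported $Z$. The subsequent approach of E.~Milman \cite{Milman}, based on the inverse Brascamp--Lieb inequality of Nakamura--Tsuji \cite{NT1}, has led to several further results \cite{NT2,MNT1,MNT2}, but these too concern Gaussian measures and their mixtures. We are not aware of any earlier instance of (\ref{eq:mono}) for general $K_1,K_2$ with $n_1,n_2\geq 2$ and $Z$ outside this class.

The following classical scale interpolates between arbitrary $Z$ and Gaussian mixtures.

\begin{dfn*}
Given an integer $k\geq0$, a rotation-invariant random vector $Z$ in $\R^n$ is called $k$-monotone if it is distributed as the first $n$ coordinates of a rotation-invariant random vector in $\R^{n+2k}$.
\end{dfn*}

Every $Z$ is $0$-monotone. For $k\geq1$, the first $n$ coordinates of a uniform point on $\sqrt{\tau}\,S^{n+2k-1}$ have density proportional to $(\tau-|x|^2)_+^{k-1}$, where $t_+^0:=\mathbf{1}_{t>0}$. Hence, apart from a possible atom at the origin, $Z$ is $k$-monotone exactly when it has a density $\varphi(|x|^2)$ with
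\begin{equation} \label{eq:Williamson}
\varphi(r)=\int_0^\infty(\tau-r)_+^{k-1}\,d\pi(\tau)
\end{equation}
for some non-negative measure $\pi$. For smooth $\varphi$, this means that $(-1)^j\varphi^{(j)}\geq0$ for $j=0,\ldots,k$ (Williamson \cite{Williamson}). Thus $1$-monotone means that the density is radially non-increasing, and by Schoenberg's theorem \cite{Schoenberg}, the vectors which are $k$-monotone for all $k$ are the Gaussian scale mixtures.

\begin{thm}[Elliptical Correlation Inequality] \label{thm:main}
Let $\Sigma\geq0$ be as in (\ref{eq:Sigma}) with $\Sigma_1,\Sigma_2>0$, and set
\[
k:=\min\brac{\rank\Sigma_o,\;n_1-1,\;n_2-1}.
\]
If $Z$ is $k$-monotone, then (\ref{eq:mono}) holds for all symmetric convex $K_i\subset\R^{n_i}$.
\end{thm}

Theorem \ref{thm:main} contains both the theorem of Das Gupta et al.\ (where $k=0$) and that of Royen (a Gaussian is $k$-monotone for every $k$). It also answers the question for \emph{all radially non-increasing densities} whenever $\min(n_1,n_2)\leq2$ or $\rank\Sigma_o=1$, and in particular whenever $n\leq5$.

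\subsection{The sphere}

The strongest case of Theorem \ref{thm:main}, from which all others follow by averaging over the radius, is that of a sphere. Write $P_E$ for the orthogonal projection onto a subspace $E$.

\begin{corollary}[Spherical Correlation Inequality] \label{cor:sphere}
Let $\theta$ be uniformly distributed on $S^{N-1}$, let $E_i\subset\R^N$ be subspaces of dimension $n_i$, and let $K_i\subset E_i$ be symmetric and convex, $i=1,2$. If
\[
N\geq n_1+n_2+2(\min(n_1,n_2)-1),
\]
then among all $O\in O(N)$, the probability
\[
\P\brac{P_{E_1}\theta\in K_1 ~,~ P_{OE_2}\theta\in OK_2}
\]
is minimal when $OE_2\perp E_1$. In particular, this holds whenever $N\geq2(n_1+n_2)-2$.
\end{corollary}

Indeed, in orthonormal coordinates on $E_1$ and $OE_2$, the vector $(P_{E_1}\theta,P_{OE_2}\theta)$ is distributed as $X_\Sigma$, where $\Sigma_i=\Id_{n_i}$ and $Z$ consists of the first $n$ coordinates of $\theta$. The orthogonal position corresponds to $\Sigma^{(0)}$.

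The Gaussian inequality is an average of Corollary \ref{cor:sphere} over dilations of $K_1$ and $K_2$, and the corollary says that it already holds radius by radius. The relation is the same as that between the weak simplex conjecture and the stronger spherical cap conjecture, both recently settled in \cite{Mulgund} and \cite{Caps}.

Taking $n_1=n_2$ and $\Sigma_1=\Sigma_2=\Sigma_o=\Id$ in Theorem \ref{thm:main} gives inequalities for intersections. For example, for symmetric convex $K,L\subset\R^2$ and the Euclidean unit ball $B_2^4$,
\[
\pi\int_{K\cap L}(1-|x|^2)_+\,dx\;\geq\;\big|(K\times L)\cap B_2^4\big|.
\]
We also obtain new measures for which symmetric convex sets are non-negatively correlated.

\begin{corollary} \label{cor:measures}
Let $n\geq2$, and let $Z=(Z_1,Z_2)\in\R^n\times\R^n$ be $(n-1)$-monotone with density $\varphi(|x|^2)$, where $\varphi$ is log-convex on $(0,\infty)$. Then the law $\mu$ of $Z_1$ satisfies $\mu(K\cap L)\geq\mu(K)\mu(L)$ for all symmetric convex $K,L\subset\R^n$.
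\end{corollary}

For Gaussian scale mixtures this is known; see Memarian \cite{Memarian} and Eskenazis--Nayar--Tkocz \cite{ENT}. The corollary also applies, for instance, to $\varphi(r)$ proportional to $e^{-r}+e^{-2r}+\eps\chi(r)$, where $\chi$ is a non-zero smooth bump on $(0,\infty)$ and $\eps>0$ is small. This $\varphi$ is not analytic, so $Z$ is not a Gaussian scale mixture. Neither is $Z_1$, since a rotation-invariant law is determined by that of one coordinate.

\subsection{Pitt's inequality}

Recall that $f:\R^n\to\R_+$ is quasi-concave if its super-level sets are convex. In his proof of the planar Gaussian Correlation Inequality, Pitt \cite{Pitt} showed that for smooth even quasi-concave $f,g$ on $\R^2$, the integral of $\scalar{\nabla f,\nabla g}$ against any radially non-increasing weight is non-negative. In higher dimension, Royen's theorem gives this for the Gaussian weight (see \cite[Section 3]{Milman}). The following common extension is the main ingredient in the proof of Theorem \ref{thm:main}.

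\begin{thm}[Pitt's inequality in $\R^n$] \label{thm:Pitt}
Let $n\geq2$. For all even quasi-concave $f,g:\R^n\to\R_+$ of class $C^2$,
\[
\int_{\R^n}\scalar{\nabla f,\nabla g}(1-|x|^2)_+^{n-2}\,dx\geq0.
\]
\end{thm}

For $n=2$ the weight is the indicator of the disc, which is Pitt's case. Averaging over dilations gives the Gaussian weight in every dimension.

\subsection{Monotonicity assumption}

Royen's proof uses a single property of the path $\Sigma^{(s)}$: its principal minors are non-increasing. In \cite[Theorem 4]{Royen2}, he applied the same principle to obtain a two-sided version of Slepian's inequality, extending earlier results of \v{S}id\'ak and of B{\o}lviken--Joag-Dev \cite{BJ}.

The usual one-sided Slepian inequality is valid for all elliptical distributions \cite{DEOPSS,Gordon}, so one might expect the same of the two-sided one. This is false, and its range of validity can be determined exactly. By a correlation matrix we mean a positive-definite matrix with unit diagonal, and by a box we mean a set $\prod_{i=1}^n[-b_i,b_i]$ with $b_i>0$.

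\begin{thm}[Sharp range of the two-sided Slepian inequality] \label{thm:sharp}
Let $Z$ be a rotation-invariant random vector in $\R^n$, $n\geq2$. The following are equivalent:
\begin{enumerate}[(i)]
\item \label{it:i} $Z$ is $(n-2)$-monotone.
\item \label{it:ii} If $s\mapsto\Sigma(s)$ is a $C^1$ path of correlation matrices along which every principal minor is non-increasing, then $s\mapsto\P(X_{\Sigma(s)}\in B)$ is non-decreasing for every box $B$.
\item \label{it:iii} If $\Sigma,\Sigma'$ are correlation matrices, $\Sigma^{-1}$ has non-positive off-diagonal entries, and $\Sigma'_{ij}\geq\Sigma_{ij}$ for all $i,j$, then $\P(X_{\Sigma'}\in B)\geq\P(X_\Sigma\in B)$ for every box $B$.
\end{enumerate}
\end{thm}

\begin{corollary} \label{cor:sharp}
Let $2\leq n\leq N$, and let $Z$ consist of the first $n$ coordinates of a uniform point on $S^{N-1}$. Then (\ref{it:ii}) and (\ref{it:iii}) hold if and only if $N\geq3n-4$.
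\end{corollary}

Note that $2n-2<3n-4$ when $n\geq3$. Corollary \ref{cor:sphere} therefore holds in dimensions where Royen's principle is false, and the passage from $3n-4$ to $2n-2$ has to use more than principal minors.

We have not settled (\ref{eq:mono}) for arbitrary $Z$, that is, for the sphere with $N=n_1+n_2$. We do not know whether any assumption on $Z$ is needed in Theorem \ref{thm:main}, or whether the exponent in Theorem \ref{thm:Pitt} can be lowered. We return to this in Section \ref{sec:compare}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:Pitt}} \label{sec:main}

Let $\mathcal{C}$ denote the space of restrictions to $[0,\infty)$ of functions in $C_c^\infty(\R)$. For $h\in\mathcal{C}$ and integers $j,k\geq0$, set
\[
h_{[j]}:=(-1)^jh^{(j)} ~,~ \M_k:=\{h\in\mathcal{C} \,:\, h_{[k]}\geq0\}.
\]
Since $h_{[j]}(r)=\int_r^\infty h_{[j+1]}$, we have $\M_{k+1}\subset\M_k$. Moreover, if $h\in\M_k$, $j\leq k$ and $\alpha\geq0$, then $h_{[j]}(\cdot+\alpha)\in\M_{k-j}$. For a matrix $\Gamma$ and an index set $J$, we write $\Gamma_J$ for the corresponding principal submatrix.

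The proof has four steps.
\begin{enumerate}
\item We reduce to a smooth density and differentiate in $s$.
\item We derive a version of Royen's formula with an arbitrary radial weight.
\item We deduce Pitt's inequality from this formula.
\item We apply Pitt's inequality in dimension $\rank\Sigma_o$ rather than $n$, after integrating out the other variables.
\end{enumerate}

\subsection{Differentiating the covariance}

\begin{lemma} \label{lem:smooth}
Let $\Psi:\R^n\to\R$ be bounded and continuous. If $\int\Psi(x)\varphi(|x|^2)dx\geq0$ for all $\varphi\in\M_k$, then $\E\Psi(Z)\geq0$ for every $k$-monotone $Z$.
\end{lemma}
\begin{proof}
After conditioning on the length of the vector in $\R^{n+2k}$, and using continuity of $\Psi$ at the origin, we may assume that this vector is uniform on $\sqrt{\tau}\,S^{n+2k-1}$ with $\tau>0$. Let $\chi\geq0$ be a smooth bump supported near $\tau$. Set $\varphi=\chi$ if $k=0$, and $\varphi(r)=\int(t-r)_+^{k-1}\chi(t)dt$ if $k\geq1$. Then $\varphi\in\M_k$. After normalization, $\varphi(|x|^2)dx$ converges weakly to the law of $Z$ as the support of $\chi$ shrinks to $\tau$.
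\end{proof}

The next lemma is the standard elliptical form of the heat equation (cf.\ \cite{JPP,Gordon}).

\begin{lemma} \label{lem:heat}
Let $\varphi\in\mathcal{C}$ and $h(r):=\frac12\int_r^\infty\varphi$. If $\Sigma(s)$ is a $C^1$ path of positive-definite matrices and $\Phi\in C^2(\R^n)$, then
\[
\frac{d}{ds}\int_{\R^n}\Phi(\Sigma(s)^{1/2}x)\,\varphi(|x|^2)\,dx=\frac12\int_{\R^n}\tr\brac{\dot\Sigma(s)\,\nabla^2\Phi(\Sigma(s)^{1/2}x)}h(|x|^2)\,dx.
\]
Furthermore, $h_{[j+1]}=\frac12\varphi_{[j]}$ for all $j\geq 0$, so $\varphi\in\M_k$ implies $h\in\M_{k+1}$.
\end{lemma}
\begin{proof}
Write $T=\Sigma(s)^{1/2}$. The derivative equals $\int\langle\nabla\Phi(Tx),\dot Tx\rangle\varphi(|x|^2)dx$. Since $x\varphi(|x|^2)=-\nabla[h(|x|^2)]$, integration by parts turns this into $\int\tr(\dot T^*\nabla^2\Phi(Tx)\,T)\,h(|x|^2)dx$. It remains to use $\dot\Sigma=\dot TT^*+T\dot T^*$.
\end{proof}

\subsection{A radial version of Royen's formula}

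Royen's argument rests on expanding a determinant into principal minors and interpreting its power $-3/2$ by means of three independent Gaussian vectors. We use the same device, with one additional variable dual to the radius. It is important that the number of derivatives falling on the radial weight is governed by the dimension $n$, and not by the number $m$ of linear forms.

\begin{proposition} \label{prop:formula}
Let $a_1,\ldots,a_m\in\R^n$ be the rows of an $m\times n$ matrix $V$, and let $\Gamma=VV^*$. Let $D$ be a symmetric $m\times m$ matrix with zero diagonal, and set
\[
c_J:=-\left.\frac{d}{d\eps}\right|_{\eps=0}\det(\Gamma+\eps D)_J ~,~ J\subset\{1,\ldots,m\}.
\]
Given $h,\phi_1,\ldots,\phi_m\in\mathcal{C}$, define for $y\in\R^m$ and an $n\times3$ matrix $W$:
\[
\Phi(y):=\prod_{i=1}^m\phi_i(y_i^2) ~,~ \Phi_J(W):=\prod_{i\in J}(-\phi_i')(|W^*a_i|^2)\prod_{i\notin J}\phi_i(|W^*a_i|^2).
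\]
Then, with $|W|$ denoting the Hilbert--Schmidt norm,
\begin{multline} \label{eq:formula}
\int_{\R^n}\tr\brac{D\,\nabla^2\Phi(Vx)}h(|x|^2)\,dx \\
=\frac{2}{\pi^n}\sum_{2\leq|J|\leq n+1}c_J\int_{\R^{n\times3}}h_{[n+1-|J|]}(|W|^2)\,\Phi_J(W)\,dW.
\end{multline}
\end{proposition}
\begin{proof}
Note that $c_J=0$ when $|J|\leq1$, because $D$ has zero diagonal. Also $c_J=0$ when $|J|\geq n+2$, because $\rank\Gamma_J\leq n$ and so the adjugate of $\Gamma_J$ vanishes.

Let $\lambda_0,\ldots,\lambda_m>0$. Set $\Lambda=\diag(\lambda_1,\ldots,\lambda_m)$, $S=\lambda_0\Id_n+V^*\Lambda V$ and $\lambda^J=\prod_{i\in J}\lambda_i$. We start from the expansion
\begin{equation} \label{eq:expansion}
\det\brac{\lambda_0\Id_m+\Lambda(\Gamma+\eps D)}=\sum_J\lambda_0^{m-|J|}\lambda^J\det(\Gamma+\eps D)_J
\end{equation}
and the two standard identities
\begin{align*}
\det(\lambda_0\Id_m+\Lambda\Gamma)&=\lambda_0^{m-n}\det S, \\
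(\lambda_0\Id_m+\Lambda\Gamma)^{-1}&=\lambda_0^{-1}\brac{\Id_m-\Lambda VS^{-1}V^*}.
\end{align*}
Differentiating (\ref{eq:expansion}) at $\eps=0$ and using $\tr(\Lambda D)=0$, we obtain
\begin{equation} \label{eq:algebra}
\det S\cdot\sum_{i\neq j}D_{ij}\lambda_i\lambda_j\scalar{S^{-1}a_i,a_j}=\sum_{2\leq|J|\leq n+1}c_J\lambda_0^{n+1-|J|}\lambda^J.
\end{equation}

Now take $h(r)=e^{-\lambda_0r}$ and $\phi_i(z)=e^{-\lambda_iz}$. Since $\partial_i\partial_j\Phi=4\lambda_i\lambda_jy_iy_j\Phi$ for $i\neq j$, the left-hand side of (\ref{eq:formula}) equals
\[
2\pi^{n/2}(\det S)^{-1/2}\sum_{i\neq j}D_{ij}\lambda_i\lambda_j\scalar{S^{-1}a_i,a_j}.
\]
The integral indexed by $J$ on the right-hand side equals
\[
\lambda_0^{n+1-|J|}\lambda^J\int_{\R^{n\times3}}e^{-\tr(W^*SW)}dW=\lambda_0^{n+1-|J|}\lambda^J\pi^{3n/2}(\det S)^{-3/2}.
\]
Thus (\ref{eq:algebra}) proves (\ref{eq:formula}) for these exponentials. Both sides are holomorphic in $(\lambda_0,\ldots,\lambda_m)$ on the region where all real parts are positive, so the identity holds throughout this region.

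Finally, Fourier inversion applied to $e^z\phi(z)$ represents every $\phi\in\mathcal{C}$ as
\[
\phi(z)=\int_\R e^{-(1+i\xi)z}\,\widetilde\phi(\xi)\,d\xi ~,~ z\geq0,
\]
with $\widetilde\phi$ a Schwartz function. Both sides of (\ref{eq:formula}) are linear in each of $h,\phi_1,\ldots,\phi_m$. When all $\lambda_i$ have real part $1$, the integrands are bounded by a polynomial in $|\lambda|$ times a fixed integrable function of $x$ or $W$. Fubini's theorem therefore yields the general case.
\end{proof}

\subsection{The gradient inequality}

\begin{proposition} \label{prop:Pitt}
Let $n\geq1$ and $h\in\M_{n-1}$. For all even quasi-concave $f,g:\R^n\to\R_+$ of class $C^2$,
\[
\mathcal{E}(f,g):=\int_{\R^n}\scalar{\nabla f,\nabla g}h(|x|^2)\,dx\geq0.
\]
\end{proposition}
\begin{proof}
Call a function a \emph{slab product} if it is a finite product $\prod_i\phi_i(\scalar{a_i,x}^2)$ with $\phi_i\in\M_1$. Assume first that $f$ and $g$ are slab products, indexed by $I_1$ and $I_2$, which we take to partition $\{1,\ldots,m\}$. In the notation of Proposition \ref{prop:formula}, let $D$ agree with $\Gamma$ on $(I_1\times I_2)\cup(I_2\times I_1)$ and vanish elsewhere. Then
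\[
\tr\brac{D\,\nabla^2\Phi(Vx)}=2\scalar{\nabla f(x),\nabla g(x)}.
\]

We claim that $c_J\geq0$ for all $J$; this is Royen's monotonicity lemma \cite{Royen}. Indeed, set $\Gamma^{(s)}=\Gamma+(s-1)D$. The matrices $\Gamma^{(s)}$ and $\Gamma^{(-s)}$ are conjugate by a diagonal matrix of signs, so $\Gamma^{(s)}\geq0$ for $s\in[-1,1]$. For $\delta>0$, the function $s\mapsto\log\det(\Gamma^{(s)}+\delta\Id)_J$ is even and concave on $[-1,1]$, and hence non-increasing on $[0,1]$. Letting $\delta\to0$, the polynomial $\det\Gamma^{(s)}_J$ is non-increasing on $[0,1]$, and so its derivative $-c_J$ at $s=1$ is non-positive.

We also have $\Phi_J\geq0$, and $h_{[n+1-|J|]}\geq0$ because $n+1-|J|\leq n-1$. Hence (\ref{eq:formula}) gives $\mathcal{E}(f,g)\geq0$.

To pass to general functions, write
\begin{equation} \label{eq:weak}
\mathcal{E}(f,g)=-\int_{\R^n}f\,\Div\brac{h(|x|^2)\nabla g}dx.
\end{equation}
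A symmetric convex set $K$ is a countable intersection of symmetric slabs, so $\mathbf{1}_K$ is a pointwise limit of slab products with values in $[0,1]$. Therefore, if $g$ is a slab product, the right-hand side of (\ref{eq:weak}) is non-negative for $f=\mathbf{1}_K$. Integrating over super-level sets, it is non-negative for every even quasi-concave $f$ of class $C^2$. Fixing such an $f$ and repeating this argument in the other variable concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pitt}]
Apply Proposition \ref{prop:Pitt} to $h(r)=\int(t-r)_+^{n-2}\chi(t)dt$, where $\chi\geq0$ is a smooth bump of integral $1$, and let the support of $\chi$ shrink to $\{1\}$.
\end{proof}

\subsection{Reduction to the rank}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n_1\leq n_2$ and that $d:=\rank\Sigma_o\geq1$. Thus $k=d$ if $d<n_1$, and $k=d-1$ if $d=n_1$.

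The indicator of $K_i$ is the pointwise limit of $e^{-j\dist(\cdot,K_i)}$ as $j\to\infty$. Each of these functions is a uniform limit of its Gaussian convolutions, which are smooth, bounded, even and log-concave. By Lemma \ref{lem:smooth}, it is therefore enough to show that
\[
p(s):=\int_{\R^n}(f_1\otimes f_2)\big((\Sigma^{(s)})^{1/2}x\big)\,\varphi(|x|^2)\,dx
\]
is non-decreasing on $[0,1]$, for $\varphi\in\M_k$ and smooth even log-concave $f_i:\R^{n_i}\to\R_+$. The function $p$ is continuous on $[0,1]$, and $\Sigma^{(s)}>0$ for $s<1$.

Fix $s\in(0,1)$. Let $T_1$ and $T_2$ consist of the first $n_1$ and the last $n_2$ rows of $(\Sigma^{(s)})^{1/2}$, so that $T_iT_i^*=\Sigma_i$ and $T_1T_2^*=s\Sigma_o$. Set $f=f_1\circ T_1$ and $g=f_2\circ T_2$. By Lemma \ref{lem:heat},
\begin{align}
\nonumber s\,p'(s)&=\int_{\R^n}\scalar{\nabla f_1(T_1x),s\Sigma_o\nabla f_2(T_2x)}h(|x|^2)\,dx \\
\label{eq:derivative} &=\int_{\R^n}\scalar{\nabla f,\nabla g}h(|x|^2)\,dx,
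\end{align}
where $h\in\M_{k+1}$.

Let $E_i$ be the image of $T_i^*$, and let $U=P_{E_1}E_2$. Since $P_{E_1}T_2^*=sT_1^*\Sigma_1^{-1}\Sigma_o$, we have $\dim U=d$. Write $x=(u,v,w)$ according to the orthogonal decomposition
\[
\R^n=U\oplus(E_1\cap U^\perp)\oplus E_1^\perp.
\]
The function $f$ depends only on $P_{E_1}x$, so $f=f(u,v)$. The function $g$ depends only on $P_{E_2}x$, and $E_2\subset U\oplus E_1^\perp$, so $g=g(u,w)$. In particular, $\scalar{\nabla f,\nabla g}=\scalar{\nabla_uf,\nabla_ug}$.

Assume first that $d<n_1$, so that $h\in\M_{d+1}$. We separate the variables $v$ and $w$ by writing
\begin{equation} \label{eq:split}
h(|u|^2+|v|^2+|w|^2)=\int_0^\infty\!\!\int_0^\infty h_{[2]}(|u|^2+\alpha+\beta)\,\mathbf{1}_{|v|^2\leq\alpha}\,\mathbf{1}_{|w|^2\leq\beta}\,d\alpha\,d\beta.
\end{equation}
Define
\[
F_\alpha(u):=\int_{|v|^2\leq\alpha}f(u,v)\,dv ~,~ G_\beta(u):=\int_{|w|^2\leq\beta}g(u,w)\,dw.
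\]
These functions are smooth and even. They are also log-concave, since marginals of log-concave functions are log-concave (Pr\'ekopa \cite{Prekopa}). Substituting (\ref{eq:split}) into (\ref{eq:derivative}), we obtain
\[
s\,p'(s)=\int_0^\infty\!\!\int_0^\infty\brac{\int_U\scalar{\nabla F_\alpha,\nabla G_\beta}h_{[2]}(|u|^2+\alpha+\beta)\,du}d\alpha\,d\beta.
\]
As $h_{[2]}(\cdot+\alpha+\beta)\in\M_{d-1}$, the inner integral is non-negative by Proposition \ref{prop:Pitt} applied in the $d$-dimensional space $U$.

If $d=n_1$, then $h\in\M_d$ and there is no variable $v$. In this case one integration suffices:
\[
s\,p'(s)=\int_0^\infty\brac{\int_U\scalar{\nabla f,\nabla G_\beta}h_{[1]}(|u|^2+\beta)\,du}d\beta.
\]
Since $h_{[1]}(\cdot+\beta)\in\M_{d-1}$, Proposition \ref{prop:Pitt} again gives $p'(s)\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:measures}]
Theorem \ref{thm:main} with $\Sigma_1=\Sigma_2=\Sigma_o=\Id_n$ gives
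\[
\mu(K\cap L)\geq\P(Z_1\in K,Z_2\in L).
\]
Conditionally on $a=|Z_1|^2$ and $b=|Z_2|^2$, the directions of $Z_1$ and $Z_2$ are independent and uniform. So the right-hand side equals $\E\,\kappa(a)\ell(b)$, where $\kappa(a)=\P(\sqrt a\,\theta\in K)$, $\ell(b)=\P(\sqrt b\,\theta\in L)$ and $\theta$ is uniform on $S^{n-1}$. Both $\kappa$ and $\ell$ are non-increasing.

The density $q(a,b)$ of $(a,b)$ is proportional to $(ab)^{n/2-1}\varphi(a+b)$. By log-convexity of $\varphi$,
\[
\Delta:=q(a,b)q(a',b')-q(a,b')q(a',b)\geq0 \quad\text{whenever } a<a',\ b<b'.
\]
The covariance of $\kappa(a)$ and $\ell(b)$ is the integral of $(\kappa(a)-\kappa(a'))(\ell(b)-\ell(b'))\Delta$ over this region, and is therefore non-negative.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}} \label{sec:sharp}

Let $\Sigma(s)$ be a $C^1$ path of correlation matrices, let $\varphi\in\mathcal{C}$, and let $\Phi(y)=\prod_{i=1}^n\phi_i(y_i^2)$ with $\phi_i\in\mathcal{C}$. Combine Lemma \ref{lem:heat} with Proposition \ref{prop:formula} for $m=n$, $V=\Sigma(s)^{1/2}$ and $D=\dot\Sigma(s)$. This gives
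\begin{multline} \label{eq:box}
\frac{d}{ds}\int_{\R^n}\Phi(\Sigma(s)^{1/2}x)\,\varphi(|x|^2)\,dx \\
=\frac{1}{2\pi^n}\sum_{2\leq|J|\leq n}\brac{-\frac{d}{ds}\det\Sigma(s)_J}\int_{\R^{n\times3}}\varphi_{[n-|J|]}(|W|^2)\,\Phi_J(W)\,dW.
\end{multline}

\medskip
\noindent\textbf{(\ref{it:i}) implies (\ref{it:ii}).} If $\varphi\in\M_{n-2}$ and all $\phi_i\in\M_1$, every term in (\ref{eq:box}) is non-negative. By Lemma \ref{lem:smooth}, $\E\Phi(X_{\Sigma(s)})$ is non-decreasing in $s$ for every $(n-2)$-monotone $Z$. It remains to let $\phi_i$ converge boundedly and pointwise to $\mathbf{1}_{[0,b_i^2]}$.

\medskip
\noindent\textbf{(\ref{it:ii}) implies (\ref{it:iii}).} We follow \cite{Royen2}. The matrix $(\Sigma_J)^{-1}$ is a Schur complement of $Q=\Sigma^{-1}$. Eliminating one index $l$ replaces $Q_{ij}$ by $Q_{ij}-Q_{il}Q_{lj}/Q_{ll}$, which keeps the off-diagonal entries non-positive. Hence $(\Sigma_J)^{-1}$ has non-positive off-diagonal entries for every $J$. With $D=\Sigma'-\Sigma$, the concave function $[0,1]\ni s\mapsto\log\det(\Sigma+sD)_J$ has derivative $\tr((\Sigma_J)^{-1}D_J)\leq0$ at $s=0$, and so it is non-increasing. Now apply (\ref{it:ii}) to the path $\Sigma+sD$.

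\medskip
\noindent\textbf{(\ref{it:iii}) implies (\ref{it:i}).} There is nothing to prove for $n=2$, so let $n\geq3$ and $k=n-2$. The idea is to find a direction in which only one principal minor moves, so that (\ref{eq:box}) isolates the highest derivative of $\varphi$.

We first regularize. An atom at the origin affects neither statement, so assume there is none. Property (\ref{it:iii}) is preserved when $Z$ is multiplied by an independent positive random variable. Choose this variable to have a smooth density supported near $1$; the product then has a density $\varphi(|x|^2)$ with $\varphi$ smooth on $(0,\infty)$. The class of $k$-monotone vectors is closed under weak limits, since tightness of one coordinate implies tightness of the rotation-invariant extensions. We may therefore assume that $Z$ itself has such a density.

Let
\[
\Sigma_{ij}=2^{-|i-j|} ~,~ D=e_1e_n^*+e_ne_1^*.
\]
This $\Sigma$ is the covariance of a Gaussian Markov chain, and $Q=\Sigma^{-1}$ is tridiagonal with non-positive off-diagonal entries. Every subsequence of a Markov chain is a Markov chain, so $(\Sigma_J)^{-1}$ is tridiagonal in the natural order of $J$. In particular, its entry indexed by $(1,n)$ vanishes whenever $J\supsetneq\{1,n\}$. Minors which do not contain both $1$ and $n$ are unaffected by $D$. Consequently,
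\begin{equation} \label{eq:one-minor}
-\left.\frac{d}{ds}\right|_{s=0}\det(\Sigma+sD)_J=\begin{cases}2\Sigma_{1n}>0 & \text{if } J=\{1,n\},\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Take $\phi_1,\ldots,\phi_n\in\M_1$ which are constant near $0$. Then $\Phi$ is a non-negative mixture of indicators of boxes, so (\ref{it:iii}) gives $\E\Phi(X_{\Sigma+sD})\geq\E\Phi(X_\Sigma)$ for small $s>0$. For such $s$, the functions
\[
x\mapsto\Phi((\Sigma+sD)^{1/2}x)-\Phi(\Sigma^{1/2}x) \quad\text{and}\quad W\mapsto\Phi_{\{1,n\}}(W)
\]
are supported in fixed compact sets which avoid the origin. We may thus cut off $\varphi$ near $0$ and $\infty$, and apply (\ref{eq:box}) and (\ref{eq:one-minor}). Changing variables to the rows $y_1,\ldots,y_n\in\R^3$ of $\Sigma^{1/2}W$, we obtain
\[
\int_{(\R^3)^n}(-1)^k\varphi^{(k)}\Big(\sum_{i,j}Q_{ij}\scalar{y_i,y_j}\Big)\,\phi_1'(|y_1|^2)\,\phi_n'(|y_n|^2)\prod_{1<i<n}\phi_i(|y_i|^2)\,dy\geq0.
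\]
Keep $\phi_n$ fixed and let the supports of the non-zero functions $\phi_1,\ldots,\phi_{n-1}$ shrink to the origin. After normalization, the limit is
\[
\int_{\R^3}(-1)^k\varphi^{(k)}(Q_{nn}|y|^2)\,(-\phi_n')(|y|^2)\,dy\geq0.
\]
Here $-\phi_n'$ is an arbitrary non-negative function in $C_c^\infty((0,\infty))$. Hence $(-1)^k\varphi^{(k)}\geq0$ on $(0,\infty)$.

It follows that $\varphi^{(k-1)}$ is monotone. Its limit at infinity must be $0$, since $\varphi(|x|^2)$ is integrable, and so $(-1)^{k-1}\varphi^{(k-1)}(r)=\int_r^\infty(-1)^k\varphi^{(k)}\geq0$. Iterating this argument gives
\[
\varphi(r)=\frac{1}{(k-1)!}\int_0^\infty(\tau-r)_+^{k-1}\,(-1)^k\varphi^{(k)}(\tau)\,d\tau,
\]
which is of the form (\ref{eq:Williamson}). This concludes the proof of Theorem \ref{thm:sharp}. \qed

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Let $k=n-2$. If $N\geq n+2k=3n-4$, then $Z$ is $k$-monotone by definition. Conversely, suppose that $Z$ is $k$-monotone, with $k\geq1$. Since $|Z|\leq1$, its extension to $\R^{n+2k}$ is supported in the unit ball, and hence $\P(|Z|^2>1-\eps)=O(\eps^k)$ as $\eps\to0$. On the other hand, this probability is of order $\eps^{(N-n)/2}$. Therefore $N-n\geq2k$.
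\end{proof}

\section{Comparison with the Gaussian proofs} \label{sec:compare}

\subsection{Limits of the two approaches}

The inverse Brascamp--Lieb proof \cite{Milman,NT1} takes two independent copies $x,x'$ of a Gaussian vector and uses the invariance of their joint law under the map $(x,x')\mapsto\frac{1}{\sqrt2}(x+x',x-x')$. This invariance characterizes centered Gaussians, and so the argument does not apply as it stands to spheres or balls.

Royen's determinantal argument does extend, as Proposition \ref{prop:formula} shows. For a Gaussian weight, $h_{[j]}$ is a positive multiple of $h$, and the order of the derivatives in (\ref{eq:formula}) plays no role. For other weights it matters, and Theorem \ref{thm:sharp} shows that none of the $n-2$ derivatives in (\ref{eq:box}) can be saved. The improvement in Theorem \ref{thm:main} comes from Pr\'ekopa's theorem. It removes all the variables in $v$, or all those in $w$, at the cost of a single derivative, whereas (\ref{eq:formula}) requires one derivative per variable.

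\subsection{The remaining case}

By Theorem \ref{thm:sharp}, a proof of (\ref{eq:mono}) for arbitrary $Z$ cannot rest on the monotonicity of principal minors alone. We close by showing that there is no obstruction to (\ref{eq:mono}) at second order at $s=0$, for any radial density.

Normalize $\Sigma_i=\Id_{n_i}$, let $\varphi\in\M_0$, and let $f_i$, $p$ and $h$ be as in the proof of Theorem \ref{thm:main}. The function $p$ is smooth and even near $s=0$, so $p'(0)=0$. Set $H(r)=\frac12\int_r^\infty h$, so that $H_{[2]}=\varphi/4$. Applying Lemma \ref{lem:heat} twice, and splitting $H$ as in (\ref{eq:split}), we obtain
\begin{align*}
p''(0)&=\int_{\R^n}\tr\brac{\Sigma_o^*\,\nabla^2f_1(x_1)\,\Sigma_o\,\nabla^2f_2(x_2)}H(|x_1|^2+|x_2|^2)\,dx \\
&=\frac14\int_0^\infty\!\!\int_0^\infty\tr\brac{\Sigma_o^*\,M_1(\alpha)\,\Sigma_o\,M_2(\beta)}\varphi(\alpha+\beta)\,d\alpha\,d\beta,
\end{align*}
where $M_i(\alpha):=\int_{|x|^2\leq\alpha}\nabla^2f_i(x)\,dx$. The matrix $M_i(\alpha)$ is the Hessian at the origin of the convolution of $f_i$ with the indicator of a centered ball. This convolution is even and log-concave, so it is maximal at the origin and $M_i(\alpha)\leq0$. Hence $p''(0)\geq0$.

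\end{document}
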